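\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xcolor,mdframed}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{mdresult}{Result}
\newenvironment{result}{\begin{mdframed}[backgroundcolor=gray!15,hidealllines=true]\begin{mdresult}}{\end{mdresult}\end{mdframed}}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Omt}{\widetilde{\Omega}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\dist}{\mathcal{D}_{\mathsf{Hub}}}
\newcommand{\HE}{\textnormal{\textsf{HiddenEdges}}}
\newcommand{\event}{\mathcal{E}}

\title{Matching, MIS and Shortest Paths Are Harder than Connectivity\\ in the $k$-Machine Model}
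\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Large graphs are routinely processed by hashing their vertices to $k$ machines that talk over links of limited bandwidth. In the $k$-machine model, which captures this practice, connectivity, minimum spanning tree and PageRank on $n$-vertex graphs take $\Ot(n/k^2)$ rounds. It has been open whether the same bound is attainable for \emph{maximal independent set} (MIS), \emph{matching} and \emph{shortest paths}. The known lower bounds stop at $n/k^2$. For MIS and maximal matching, no argument that cuts the machines into two parties can go further.

We answer this question in the negative. MIS, maximal matching, constant-factor approximations of maximum matching and minimum vertex cover, and breadth-first search all require $\Omt(n/k^{11/6})$ rounds. The bound is unconditional and holds for randomized algorithms with unlimited local computation. The main obstacle is that each edge is known to \emph{both} of its endpoints. We get past it by comparing two runs of the algorithm in which a small set of machines has the same conversation, and by extending the success probability to complex values of an edge density.
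\end{abstract}

\section{Introduction}

Systems for processing massive graphs usually assign each vertex, together with its adjacency list, to a machine chosen by a hash function. Their running time is then dominated by the data that has to move between machines. Klauck, Nanongkai, Pandurangan and Robinson~\cite{KNPR15} introduced the \emph{$k$-machine model} to study this cost, and in particular how fast it falls as machines are added.

Since $k$ machines have about $k^2$ links, an algorithm that moves a few words per vertex can hope to finish in $\Ot(n/k^2)$ rounds.\footnote{The notations $\Ot$ and $\Omt$ hide factors polylogarithmic in $n$.} This bound has been achieved, and is optimal, for connectivity and minimum spanning tree~\cite{KNPR15,PRS16} and for PageRank~\cite{PRS18}. Other basic problems have resisted. For maximal independent set (MIS) on graphs with $m$ edges, the best algorithms take $\Ot(\min\{n/k,\,m/k^2\})$ rounds~\cite{KNPR15,KPRR19}. The best lower bound, due to Konrad, Pemmaraju, Riaz and Robinson~\cite{KPRR19}, is $\Omt(n/k^2)$. Maximal matching can be solved in $\Ot(m/k^2)$ rounds~\cite{AKP21}. Very recently, Latypov, Lenzen and Uitto~\cite{LLU26} improved this to $\Ot(n/k^2+1)$ on nearly regular graphs. This leaves a basic question: can MIS, matching or shortest paths be solved in $\Ot(n/k^2)$ rounds on \emph{all} graphs?

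There is a good reason why lower bounds have stopped at $n/k^2$. Take any cut with $s\le k/2$ machines on its smaller side. That side can solve MIS or maximal matching on the subgraph induced by its roughly $sn/k$ vertices and send over the answer. The larger side knows every other edge and can finish greedily. Only $\Ot(sn/k)$ bits cross the $s(k-s)$ links of the cut. A better lower bound therefore has to involve more than two parties, and these parties have overlapping inputs. Augustine et al.~\cite{AGG19}, working in a closely related model, noted that such bounds seemed to need new techniques in multiparty communication complexity.

\paragraph{The $k$-Machine Model} There are $k$ machines that compute in synchronous rounds. In each round, each machine may send up to $B$ bits to each other machine; typically $B=\mathrm{polylog}(n)$. Every vertex of the input graph is assigned to an independent, uniformly random machine, called its \emph{home}, which learns the neighbors of that vertex. We allow shared randomness and unlimited local computation, and we let every machine know all the homes. These allowances only strengthen a lower bound.

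At the end, the home of each vertex outputs the label of that vertex: whether it is in the independent set or the cover, its partner in the matching, its parent in the tree, or its distance. An algorithm \emph{solves} a problem in $T$ rounds if it stops after $T$ rounds and, on every graph, errs with probability at most $10^{-4}$ over the homes and its coins. This includes all algorithms that succeed with high probability.

\subsection{Our Results}

We show that $\Ot(n/k^2)$ rounds do not suffice for any of these problems.

\begin{result}\label{res:main}
Let $k\le n^{0.9}$ be at least a large constant. The following tasks require $\Omega\big(n/(Bk^{11/6})\big)$ rounds: a maximal matching, an $O(1)$-approximate maximum matching, and a breadth-first search (BFS) tree. The following require $\Omega\big(n/(Bk^{11/6}\log k)\big)$ rounds: an MIS, an $O(1)$-approximate minimum vertex cover, and single-source distances within a factor less than $2$.
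\end{result}

Result~\ref{res:main} separates these problems from connectivity by a factor of $k^{1/6}$, up to logarithms. As far as we know, it is the first lower bound above $n/k^2$ for any of them when each machine reports only the labels of its own vertices. It also shows that the bound of~\cite{LLU26} for nearly regular graphs cannot be extended to all graphs.

The hard graphs are sparse, and the lower bound degrades gracefully with the degree.

\begin{result}\label{res:degree}
Let $\Delta\le k\le n^{0.9}$, with $\Delta$ at least a large constant. On graphs of maximum degree $\Delta$, an $O(1)$-approximate matching requires $\Omega\big(n\Delta^{1/6}/(Bk^2)\big)$ rounds. MIS and $O(1)$-approximate vertex cover require the same up to a factor of $\log\Delta$.
\end{result}

The known algorithms for MIS and maximal matching take $\Ot(n\Delta/k^2)$ rounds on such graphs. Result~\ref{res:degree} shows that a polynomial dependence on $\Delta$ is unavoidable. We do not determine the right exponent. In particular, the complexity of MIS now lies between $\Omt(n/k^{11/6})$ and $\Ot(n/k)$, and closing this gap remains open.

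\subsection{Our Techniques}

\paragraph{The Hard Distribution} A small fraction of the vertices are \emph{hubs}. The hubs cover almost all edges, and the task is to find the few \emph{hidden} edges that they miss. Hiding useful edges among edges with a small cover is a standard device in lower bounds for matching and vertex cover~\cite{DNO14,ANRW15,AK17}. In our instance, a hidden edge joins a \emph{row} to a \emph{column}. The column confuses it with about $d$ edges to hubs, and the row confuses it with many more. Hubs are also adjacent to each other, so a row's edges to hub columns say nothing about whether the row is a hub.

\paragraph{From $k$ Parties to Three} As in the symmetrization method~\cite{PVZ12}, we single out a random part of the system. Here it is a set $S$ of about $k/d$ machines, and we ask only for the hidden edges whose columns live in $S$. The machines in $S$ communicate too little in total to learn which rows are hubs. Each other machine communicates too little to learn which columns of $S$ are hubs. A coordinator may know all the hubs, but knows no edges. Any two of these three kinds of parties could solve the problem together, so the situation resembles the number-on-forehead model.

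\paragraph{A Polynomial with a Zero of High Order} Let $f(\theta)$ be the probability of finding $w=\Theta(n/d)$ such edges, as a function of a parameter $\theta$ that controls the density of hidden edges. This polynomial is at most $1$ on a real interval and vanishes to order $w$ at $0$. If the algorithm works, it is $\Omega(1)$ at a point $\delta=\Theta(1/d)$. Such a polynomial must reach $\exp(\Omega(w\sqrt d))$ on a disc of constant radius. This step is an analytic version of arguments of Razborov~\cite{Raz03} and of Klauck, \v{S}palek and de Wolf~\cite{KSW07}. It remains to show that low communication keeps $f$ small on that disc.

\paragraph{Two Runs} We remove the machines in $S$ by the Cauchy--Schwarz step of Babai, Nisan and Szegedy~\cite{BNS92}. This leaves two runs with different hub rows and the same conversation with $S$. The other machines together communicate far too much for a union bound over their transcripts. Instead, we write the complex weight of the two runs as a \emph{positive} mixture of product measures, and separate the machines with Finner's inequality~\cite{Fin92}. A second analytic continuation shows that each of their bits then contributes only $O(1/d)$ to $\ln|f|$. This needs about $d^2$ columns of $S$ per row, so $d\approx k^{1/3}$, and the gain over $n/k^2$ is $\sqrt d\approx k^{1/6}$.

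\subsection{Further Related Work}

Some $k$-machine lower bounds above $n/k^2$ come from large outputs. Enumerating all triangles requires $\Omt(m/k^{5/3})$ rounds~\cite{PRS18}. A spanning tree requires $\Omt(n/k)$ rounds if both endpoints of each edge must learn whether it is in the tree~\cite{KNPR15}, but only $\Ot(n/k^2)$ rounds without this requirement~\cite{PRS16}.

When \emph{edges} are partitioned among the machines, $\Omt(nk)$ bits are needed for many problems~\cite{PVZ12,WZ13,HRVZ15}. These bounds need not survive when both endpoints know each edge: graph sketches~\cite{AGM12} exploit this overlap, and they break the bound for connectivity. Our three-party structure is related to the multiphase problem~\cite{Pat10,KW20}. Sherstov~\cite{She14} used analytic methods for number-on-forehead disjointness.

\section{Preliminaries}

\paragraph{Notation.} We fix an approximation ratio $\alpha\ge1$ and assume $\Delta\le k\le n^{0.9}$, with $\Delta$ large enough in terms of $\alpha$. Hidden constants may depend on $\alpha$, and $o(1)$ refers to $\Delta\to\infty$. We write $\ln^+t=\max\{0,\ln t\}$. For a complex number $p$, $\Ber(p)$ is the measure on $\{0,1\}$ with mass $p$ on $1$ and mass $1-p$ on $0$.

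\paragraph{Useful Inequalities.} Besides the bounds of Chernoff and of Paley and Zygmund, we use the following two tools.

\begin{proposition}[Finner's inequality~\cite{Fin92}]\label{prop:finner}
Let $V_1,\dots,V_k$ be nonnegative functions of a family of independent random variables. If each variable is an argument of at most $D$ of the functions, then $\Ex\prod_iV_i\le\prod_i(\Ex V_i^D)^{1/D}$.
\end{proposition}

The second is a case of the two-constants theorem (see~\cite{Ran95}).

\begin{proposition}\label{prop:half}
Let $|\zeta_0|\le1/2$ and $\operatorname{Im}\zeta_0\ge0$. There is a probability measure $\sigma$ on the unit circle, depending only on $\zeta_0$, such that every complex polynomial $g$ with $|g|\le1$ on $[-1,1]$ satisfies
\[ \ln^+|g(\zeta_0)|\le 2|\zeta_0|\int\ln^+|g|\,d\sigma. \]
\end{proposition}
\begin{proof}
For real $\zeta_0$ the left side is zero. Otherwise, $\ln^+|g|$ is subharmonic and vanishes on $[-1,1]$. Its value at $\zeta_0$ is therefore at most its integral over the semicircle against the harmonic measure of the upper half-disc at $\zeta_0$. The semicircle has harmonic measure
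\[ \frac2\pi\arg\frac{1+\zeta_0}{1-\zeta_0}=\frac4\pi\operatorname{Im}\operatorname{artanh}\zeta_0\le\frac4\pi\cdot\frac{|\zeta_0|}{1-|\zeta_0|^2}\le2|\zeta_0|. \]
Let $\sigma$ be this measure on the semicircle, normalized to have mass one.
\end{proof}

\paragraph{Communication Complexity.} We prove our main bound in the \emph{coordinator model}. The machines have the same inputs as before, and each has a private channel to a coordinator that has no input. The homes and the coins are public. A fixed schedule says who sends each bit on which channel. A protocol has \emph{load} $\ell$ if $\ell$ bits are sent on each channel. By relaying all messages through the coordinator, a $T$-round algorithm becomes a protocol of load at most $2(B+1)kT\le4BkT$.

\section{Lower Bounds in the $k$-Machine Model}

The next theorem is the precise form of Results~\ref{res:main} and~\ref{res:degree}. Result~\ref{res:main} is the case $\Delta=k$, as every maximal matching is a $2$-approximation.

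\begin{theorem}\label{thm:main}
For every $\alpha\ge1$ there are $c,\Delta_0>0$ such that the following holds whenever $\Delta_0\le\Delta\le k\le n^{0.9}$. Let $T_0=c\,n\Delta^{1/6}/(Bk^2)$.
\begin{enumerate}
\item Computing an $\alpha$-approximate maximum matching, or a BFS tree from a given source, requires $T_0$ rounds.
\item Computing an MIS, an $\alpha$-approximate minimum vertex cover, or estimates $\hat\ell_v$ with $\ell_v\le\hat\ell_v<2\ell_v$ of the positive finite distances $\ell_v$ from a given source, requires $T_0/\log\Delta$ rounds.
\end{enumerate}
This holds on $n$-vertex graphs in which every vertex, other than the source if there is one, has degree at most $\Delta$.
\end{theorem}

For unreachable vertices, the algorithm outputs no parent and distance $\infty$.

\subsection{A Hard Input Distribution}

Fix the constants
\[ \rho=10^{-5},\qquad\lambda=\frac{10^{-5}}{\alpha},\qquad\eps=\frac{\lambda}{100\alpha},\qquad\eta=\frac1{200\alpha},\qquad C_0=\Big\lceil\frac{10^4}{\eta\eps^2\rho}\Big\rceil. \]
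Let $d$ be the largest integer with $C_0d^3\le\eta\Delta$, and put
\[ K=C_0d^3,\qquad\delta=\lambda/d,\qquad M=\lfloor(n-1)/(2K)\rfloor,\qquad N=MK. \]
Thus $d=\Theta(\Delta^{1/3})$, $K\le\eta k$ and $N=\Theta(n)$.

\begin{mdframed}
\textbf{Distribution $\dist$.} There are a source $r$ and $M$ \emph{blocks}; any remaining vertices are isolated. Each block has $K$ \emph{rows} and $K$ \emph{columns}, and its rows are split into \emph{groups} of size $d$. This layout is public. All choices below are independent.
\begin{enumerate}
\item Draw $x_u\sim\Ber(\eps)$ for each row $u$ and $y_v\sim\Ber(\eps)$ for each column $v$. A row or column is a \emph{hub} if its bit is $1$, and a \emph{non-hub} otherwise.
\item For each row $u$ and column $v$ of the same block, make $uv$ a \emph{slot} with probability $d/K$. Draw $t_{uv}$ uniformly from $[0,1]$, and draw $h_{uv}\sim\Ber(\rho)$. A slot \emph{fires} if $x_u=1$ and $t_{uv}\le\rho$, or if $x_u=0$ and $t_{uv}\le\delta$.
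\item The pair $uv$ is an edge if it is a slot that fires, or if $y_v=h_{uv}=1$.
\item Join every two hub rows of a group, and every two hub columns of a block. Join $r$ to every non-hub row.
\end{enumerate}
\end{mdframed}

Let $G\sim\dist$. Every vertex other than $r$ has degree at most $2K\le\Delta$. An edge between a non-hub row and a non-hub column is \emph{hidden}. Every other edge of $G-r$ contains a hub.

Given $x$ and $y$, the row--column pairs are independent, and a pair of non-hubs in one block is a hidden edge with probability $\lambda/K$. In expectation there are $2\eps N$ hubs and at most $\lambda N$ hidden edges. The expected number of \emph{isolated} hidden edges, which meet no other hidden edge, is at least
\begin{equation}\label{eq:isolated}
(1-\eps)^2(1-2\lambda)\lambda N\ge0.99\lambda N.
\end{equation}

We reduce every problem in Theorem~\ref{thm:main} from the following one.

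\begin{problem}[\HE]
The coordinator outputs a set of pairs of vertices. On every input graph, all of these pairs must be edges. For $G\sim\dist$, the expected number of hidden edges in the output must be at least $\lambda N/(2\alpha)$.
\end{problem}

\begin{theorem}\label{thm:core}
Every protocol for \HE{} has load $\Omega(n\sqrt d/k)$.
\end{theorem}

The proof of Theorem~\ref{thm:core} takes up Section~\ref{sec:core}. We first derive Theorem~\ref{thm:main} from it.

Each reduction ends with the same \emph{reporting step}. Every machine sends, for each of its first $\lceil2n/k\rceil$ vertices, either nothing or the name of one vertex in the same block. It sends a name only after checking that the two vertices are adjacent. The coordinator outputs the resulting edges. This step adds $O((n/k)\log K)$ to the load. Some machine has more than $2n/k$ vertices with probability at most $ke^{-n/(3k)}$, so the cutoff loses only $o(1)$ edges in expectation.

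\subsection{A Lower Bound for Matching and BFS Trees}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
Run a $T$-round matching algorithm on $G$ with the edges at $r$ deleted, and report the partners. By~\eqref{eq:isolated}, the expected size of the matching, counted as zero when the algorithm errs, is at least $0.98\lambda N/\alpha$. At most $2\eps N=0.02\lambda N/\alpha$ of its edges, in expectation, contain a hub. The others are hidden, so we have solved \HE.

For BFS, run the algorithm on $G$ with source $r$ and report the parents. The vertices at distance $1$ are exactly the non-hub rows. So the column of an isolated hidden edge is at distance $2$, and its parent is the row of that edge. By~\eqref{eq:isolated}, this also solves \HE.

In both cases Theorem~\ref{thm:core} gives $4BkT+O((n/k)\log K)=\Omega(n\sqrt d/k)$. Since $\log K=o(\sqrt d)$, we get $T=\Omega(n\sqrt d/(Bk^2))$.
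\end{proof}

\subsection{A Lower Bound for MIS, Vertex Cover and Distances}

The outputs of these problems do not name any edges. They do provide a small cover of the hidden edges, and a few such covers reveal the edges.

\begin{definition}
A \emph{marking protocol} receives a public set $U$ of rows and columns, depends on $G$ only through $G[U\cup\{r\}]$, and has each machine mark some of its vertices in $U$. It comes with an event called \emph{success}, determined by $U$, $G[U\cup\{r\}]$, the homes and the coins. We require:
\begin{enumerate}
\item[(a)] for every fixed $U$ and $G$, success has probability at least $1-10^{-4}$;
\item[(b)] on success, every hidden edge inside $U$ has a marked endpoint;
\item[(c)] for every $U$, the number of marked non-hubs, counted as zero on failure, has expectation at most $10^{-4}N$ over $G\sim\dist$, the homes and the coins.
\end{enumerate}
\end{definition}

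\begin{lemma}\label{lem:decode}
A marking protocol of load $\ell$ yields a protocol for \HE{} of load $O((\ell+n/k)\log K)$.
\end{lemma}

The proof is a group-testing argument and appears in Appendix~\ref{app:decode}.

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
We turn each $T$-round algorithm into a marking protocol of load $4BkT$. Success means that the algorithm is correct, which gives (a). Vertices outside the subgraph on which we run the algorithm are kept as isolated vertices.

\emph{Vertex cover.} Run the algorithm on $G[U]$ and mark the cover; (b) is immediate. The hubs and one endpoint of each hidden edge form a vertex cover. So the expectation in (c) is at most $\alpha(2\eps+\lambda)N\le10^{-4}N$.

\emph{MIS.} Run the algorithm on $G[U]$ and mark the vertices outside the independent set $I$; again (b) is immediate. A marked non-hub lies on a hidden edge or is adjacent to a hub in $I$. The cliques ensure that $I$ has at most one hub column per block and at most one hub row per group.

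The number of rows adjacent to a column is stochastically dominated by a binomial variable of mean $\rho K+d$. The number of slots that fire in a row is dominated by one of mean $\rho d$. A binomial variable $X$ of mean $m$ has $\Ex2^X\le e^m$, so the maximum of $J$ such variables has expectation at most $2(m+\ln J)$. The expectation in (c) is therefore at most
\[ 2\lambda N+2M(\rho K+d+\ln K)+\frac{2N}{d}(\rho d+\ln d)=(2\lambda+4\rho+o(1))N\le10^{-4}N. \]

\emph{Distances.} Run the algorithm on $G[U\cup\{r\}]$ and mark the columns whose estimate is less than $4$. A non-hub column on a hidden edge inside $U$ is at distance $2$, so it is marked. Any other non-hub column is adjacent only to hub rows. These are at distance at least $3$, so the column is not marked. This gives (b), and (c) holds because $\lambda\le10^{-4}$.

Lemma~\ref{lem:decode} and Theorem~\ref{thm:core} now give $(4BkT+n/k)\log K=\Omega(n\sqrt d/k)$. Hence $T=\Omega(n\sqrt d/(Bk^2\log\Delta))$.
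\end{proof}

\section{Communication Complexity of \HE}\label{sec:core}

This section proves Theorem~\ref{thm:core}. Fix a protocol for \HE{} of load $\ell$.

\subsection{A Three-Party View of the Protocol}

Let $s=\lfloor\eta k/d\rfloor$, and let $S$ be a uniformly random set of $s$ machines, independent of everything else. The set $S$ is used only in the analysis. For a row $u$, let $C_u$ be the set of columns in its block whose homes are in $S$. Since $\eta k\ge d$, we have $s\ge\eta k/(2d)$. So the expected size of $C_u$ is
\begin{equation}\label{eq:mu}
\mu:=\frac{Ks}{k}\ge\frac{\eta C_0d^2}{2}\ge\frac{5000\,d^2}{\eps^2\rho}.
\end{equation}
We call a row $u$ \emph{active} if all of the following hold:
\begin{enumerate}
\item[(i)] neither $r$ nor any row in the group of $u$ has its home in $S$;
\item[(ii)] no other vertex of the block of $u$ has the same home as $u$;
\item[(iii)] $|C_u|\ge\mu/2$;
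\item[(iv)] $u$ has exactly one slot in $C_u$ and at most $2d$ other slots.
\end{enumerate}
Activity depends only on $S$, the homes and the slots. Put $W=\lambda Ns/k$ and $w=\lceil W/(6\alpha)\rceil$, so that $w=\Theta(n/d)$. Let $\event$ be the event that the output contains at least $w$ hidden edges $uv$ with $u$ active and $v\in C_u$.

\begin{lemma}\label{lem:event}
$\Pr(\event)\ge p_*:=1/(108\alpha^2)$.
\end{lemma}
\begin{proof}
Condition on a given pair $uv$ being a hidden edge with $v\in C_u$. By union bounds, (i) fails with probability at most $(d+1)s/k\le2\eta$, and (ii) with probability at most $2K/k\le2\eta$. The row has a second slot in $C_u$ with probability at most $ds/k\le\eta$. By the Chernoff bound, (iii) and the rest of (iv) fail with probability $o(1)$. So $u$ is inactive with probability at most $6\eta$.

Let $X$ count the output edges described in $\event$. As $S$ is independent of the execution, the output contains in expectation at least $W/(2\alpha)$ hidden edges whose columns have their homes in $S$. Hence $\Ex X\ge W/(2\alpha)-6\eta W\ge W/(3\alpha)$.

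On the other hand, $X$ is at most the number of slots $uv$ with $t_{uv}\le\delta$ and $v\in C_u$. Given $S$, this number is a sum of $N$ independent terms, one per column. Each term has mean $\lambda s/k$ and second moment at most $2\lambda s/k$. Thus $\Ex X^2\le W^2+2W\le3W^2$. The Paley--Zygmund inequality gives $\Pr(X\ge\Ex X/2)\ge p_*$.
\end{proof}

We now condition on everything except the hub bits of the active rows and their interaction with $S$. The \emph{background} $\omega$ consists of:
\begin{itemize}
\item $S$, the homes, the coins, the vector $y$, and the set of active rows;
\item for each inactive row $u$, the bit $x_u$ and all variables of the pairs $uv$;
\item for each active row $u$, all variables of the pairs $uv$ with $v\notin C_u$.
\end{itemize}
Given $\omega$, the active rows are independent. The following variables of an active row $u$ remain:
\begin{itemize}
\item its bit $x_u\sim\Ber(\eps)$;
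\item the position $j_u$ of its slot in $C_u$, which is uniform;
\item the indicator $z_u$ that this slot fires, which is $\Ber(\rho)$ if $x_u=1$ and $\Ber(\delta)$ if $x_u=0$;
\item the bits $h_{uv}\sim\Ber(\rho)$ for $v\in C_u$.
\end{itemize}
Apart from the dependence of $z_u$ on $x_u$, these are independent. From now on $x$ denotes the bits of the active rows only, and $Z$ collects all the $z_u$, $j_u$ and $h_{uv}$ above. The edges between active rows and columns in $S$ are described by
\[ A_{uv}=1\iff(y_v=h_{uv}=1)\ \text{ or }\ (z_u=1\text{ and }j_u=v),\qquad v\in C_u. \]

For a machine $i\notin S$, let $A_i$ be the part of $A$ that belongs to its own active rows, and let $Y_i$ consist of the corresponding bits $y_v$. Let $X_i$ be the set of active rows $u$ such that $i$ is the home of $r$, of a row in the group of $u$, or of a column in which $u$ has a slot. Put $D=4d$.

\begin{claim}\label{clm:views}
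\begin{enumerate}
\item The inputs of the machines in $S$ are determined by $\omega$ and $A$.
\item The input of a machine $i\notin S$ is determined by $A_i$, by $(x_u)_{u\in X_i}$, and by the part of $\omega$ other than $Y_i$. Each active row lies in at most $D$ of the sets $X_i$.
\item The entries of $A_i$ lie in distinct columns. Given the rest of $\omega$, the bits of $Y_i$ are independent $\Ber(\eps)$ variables.
\end{enumerate}
\end{claim}
\begin{proof}
The bit $x_u$ affects only the slots of $u$, the clique edges in its group, and the edge $ru$. By (i), the only one of these that $S$ can see is the slot in $C_u$, which is recorded in $A$. This proves the first item. By (iv), $u$ lies in at most $1+d+2d\le D$ of the sets $X_i$.

By (ii), if machine $i$ holds an active row of some block, it holds no other vertex of that block. So the sets $C_u$ of its active rows are disjoint, and $Y_i$ affects its input only through $A_i$. Finally, $y$ is independent of the other parts of $\omega$.
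\end{proof}

\subsection{The Success Probability as a Polynomial}

We vary the firing probabilities of the active rows while keeping the law of $Z$ fixed. Let $\gamma=\eps\rho+(1-\eps)\delta$ be the probability that $z_u=1$. For large $\Delta$ we have $\delta\le\eps\rho/12$, and so $\eps\rho\le\gamma\le2\eps\rho$. Define $\psi(0)=1$ and $\psi(1)=-(1-\eps)/\eps$, so that $\Ex\psi(x_u)=0$. For complex $\theta$, replace the law of $z_u$ given $x_u$ by
\begin{equation}\label{eq:family}
\Ber\big(\gamma+(\theta-\gamma)\psi(x_u)\big).
\end{equation}
Let $f_\omega(\theta)$ be the resulting complex measure of $\event$ given $\omega$. It is a polynomial in $\theta$, with three properties.
\begin{itemize}
\item At $\theta=\delta$,~\eqref{eq:family} is the true law. So $\Ex_\omega f_\omega(\delta)\ge p_*$.
\item For $\theta\in[0,\gamma]$, the parameter in~\eqref{eq:family} lies in $[0,2\rho]$. So $0\le f_\omega\le1$ on this interval.
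\item The protocol outputs only edges, so $\event$ requires at least $w$ active rows with $x_u=0$ and $z_u=1$. Each contributes a factor $\theta$. So $\theta^w$ divides $f_\omega$.
\end{itemize}

The main step is to show that a small load keeps $f_\omega$ small on a whole disc. Let $R=2/\eps$.

\begin{lemma}\label{lem:key}
For every complex $\theta$ with $|\theta|\le\gamma$,
\[ \Ex_\omega\ln^+|f_\omega(\theta)|\le\Gamma:=\frac{2k\ell+Rn}{d}. \]
\end{lemma}

We first check that this lemma is all we need.

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Take any $\theta$ with $|\theta|=e\delta$. Write $\theta=\gamma\zeta_0^2$ with $\operatorname{Im}\zeta_0\ge0$, so that $|\zeta_0|=\sqrt{e\delta/\gamma}\le1/2$. The polynomial $\zeta\mapsto f_\omega(\gamma\zeta^2)$ is bounded by $1$ on $[-1,1]$. Apply Proposition~\ref{prop:half} to it and average over $\omega$. By Lemma~\ref{lem:key},
\begin{equation}\label{eq:small}
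\Ex_\omega\ln^+|f_\omega(\theta)|\le2\sqrt{e\delta/\gamma}\cdot\Gamma=O(\Gamma/\sqrt d).
\end{equation}

Let $P$ be the Poisson measure of the point $\delta$ on the circle $|\theta|=e\delta$. Since $f_\omega(\theta)/\theta^w$ is a polynomial, the logarithm of its modulus at $\delta$ is at most its average under $P$. Therefore
\[ \max\{0,\;w+\ln f_\omega(\delta)\}\le\int\ln^+|f_\omega|\,dP. \]
With probability at least $p_*/2$ over $\omega$, we have $f_\omega(\delta)\ge p_*/2$. Averaging over $\omega$ and using~\eqref{eq:small},
\[ \frac{p_*}{2}\Big(w-\ln\frac2{p_*}\Big)\le O(\Gamma/\sqrt d). \]
Since $w=\Theta(n/d)$, this gives $2k\ell+Rn=\Omega(n\sqrt d)$. As $R$ is a constant and $d$ is large, $\ell=\Omega(n\sqrt d/k)$.
\end{proof}

\subsection{Comparing Two Runs}

We need some notation for a single machine. Suppose it has an input in $\{0,1\}^m$ and deterministically takes part in a conversation of $2\ell$ bits with a fixed schedule. For $\pi\in\{0,1\}^{2\ell}$, let $E(\pi)$ be the set of inputs on which it sends its bits of $\pi$ when it receives the other bits of $\pi$.

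A \emph{strategy} $\phi$ chooses each bit sent to the machine as a function of the earlier bits of the conversation. Let $T(\phi)$ be the set of strings consistent with $\phi$. The sets $E(\pi)$ with $\pi\in T(\phi)$ partition $\{0,1\}^m$. The \emph{value} of the machine under a complex measure $\nu$ of total mass one is
\[ V(\nu)=\max_\phi\sum_{\pi\in T(\phi)}|\nu(E(\pi))|. \]
The value is at least $1$, with equality when $\nu$ is a probability measure. The next lemma, proved in Section~\ref{sec:one}, bounds a high moment of the value.

\begin{lemma}\label{lem:one}
Let $q_1,\dots,q_m$ be complex numbers with $|q_j|\le\eps\rho/(48D^2)$. For $y\in\{0,1\}^m$, let $\nu_y$ be the product measure whose $j$-th factor is $\Ber(q_j)$ if $y_j=0$ and $\Ber(\rho+(1-\rho)q_j)$ if $y_j=1$. If the $y_j$ are independent $\Ber(\eps)$ variables and the sets $E(\pi)$ do not depend on $y$, then
\[ \Ex_y\big[V(\nu_y)^D\big]\le\exp\Big(2\ell+\sum_j|q_j|\Big). \]
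\end{lemma}

We also use the fact that a linear approximation of a polynomial is an average of its values.

\begin{claim}\label{clm:roots}
For every complex $c$ with $|c|\le R/2$, there is a complex random variable $\Lambda$ with $|\Lambda|=R$ such that $\Ex g(\Lambda)=g(0)+c\,g'(0)$ for every polynomial $g$ of degree at most $K$.
\end{claim}
\begin{proof}
Let $J=K+2$. Give each solution of $\Lambda^J=R^J$ the probability $(1+2\operatorname{Re}(c/\Lambda))/J$, which is nonnegative. We have $2\operatorname{Re}(c/\Lambda)=c/\Lambda+\bar c\Lambda/R^2$. The uniform average of $\Lambda^j$ over the solutions vanishes for $0<|j|<J$. Hence the probabilities sum to one, $\Ex\Lambda=c$, and $\Ex\Lambda^j=0$ for $2\le j\le K$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Fix $\theta$, and for now fix $\omega$ as well. Below, $\Ex_x$ and $\Ex_Z$ treat $x$ and $Z$ as \emph{independent}, each with its true marginal law. In particular $z_u\sim\Ber(\gamma)$. The density of~\eqref{eq:family} with respect to $\Ber(\gamma)$ is
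\[ L(x_u,z_u)=1+\frac{(\theta-\gamma)\,\psi(x_u)\,(z_u-\gamma)}{\gamma(1-\gamma)}. \]
We write $L(x,Z)$ for the product of these densities over the active rows.

\emph{Step 1: removing the machines in $S$.} Let $\tau\in\{0,1\}^{s\ell}$ be a possible transcript of the channels to $S$. Run the coordinator and the machines outside $S$, taking the bits sent by $S$ from $\tau$. Let $\chi_\tau(x,A)=1$ if the coordinator's bits to $S$ agree with $\tau$ and its output contains at least $w$ pairs $uv$ with $u$ active, $v\in C_u$ and $x_u=y_v=0$. Otherwise let $\chi_\tau(x,A)=0$.

Let $I_\tau(A)$ indicate that the machines in $S$ send their bits of $\tau$ when they receive the other bits of $\tau$. By Claim~\ref{clm:views}, $I_\tau$ does not depend on $x$. The indicator of $\event$ is $\sum_\tau I_\tau\chi_\tau$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
|f_\omega(\theta)|=\Big|\sum_\tau\Ex_Z\big[I_\tau(A)\,\Ex_x[L(x,Z)\chi_\tau(x,A)]\big]\Big|\le\sum_\tau\sqrt{H_\tau},
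\end{equation}
where, for an independent copy $x'$ of $x$,
\[ H_\tau=\Ex_{x,x'}\Ex_Z\big[L(x,Z)\,\overline{L(x',Z)}\,\chi_\tau(x,A)\,\chi_\tau(x',A)\big]. \]

\emph{Step 2: a positive mixture of product measures.} Consider one active row $u$. Weighting the law of $z_u$ by $L(x_u,z_u)\overline{L(x'_u,z_u)}$ gives a complex measure of total mass
\[ m_u=1+\frac{|\theta-\gamma|^2\,\psi(x_u)\psi(x'_u)}{\gamma(1-\gamma)}. \]
This number is real, and $\Ex m_u=1$. Since $\psi(x_u)\psi(x'_u)\ge-1/\eps$ and $|\theta-\gamma|\le2\gamma$, we have $m_u\ge1-16\rho\ge1/2$. The weighted measure is therefore $m_u\Ber(c_u)$, where
\[ |c_u|=\frac{\gamma\,|L(x_u,1)|\,|L(x'_u,1)|}{m_u}\le2\gamma\Big(\frac3\eps\Big)^2\le\frac{36\rho}{\eps}\le\frac R2. \]

Let $\Phi$ be any function of the entries $(A_{uv})_{v\in C_u}$. For $J\subseteq C_u$, let $\Phi_J$ be its average over the bits $h_{uv}$ when the ones are placed on $J\cup\{v:y_v=h_{uv}=1\}$. Define
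\[ g(\Lambda)=\sum_{J\subseteq C_u}q^{|J|}(1-q)^{|C_u|-|J|}\,\Phi_J,\qquad\text{where } q=\Lambda/|C_u|. \]
This is a polynomial of degree at most $K$. It is the integral of $\Phi$ under the product measure $\nu_{u,\Lambda}$ whose factor at $v$ is $\Ber(q)$ if $y_v=0$ and $\Ber(\rho+(1-\rho)q)$ if $y_v=1$. When $z_u\sim\Ber(c_u)$, the integral of $\Phi$ is
\[ (1-c_u)\,\Phi_\emptyset+\frac{c_u}{|C_u|}\sum_{j\in C_u}\Phi_{\{j\}}=g(0)+c_u\,g'(0). \]
By Claim~\ref{clm:roots}, the weighted measure on the entries of row $u$ is thus $m_u\,\Ex[\nu_{u,\Lambda_u}]$. Here $|\Lambda_u|=R$, and the law of $\Lambda_u$ depends only on $x_u$, $x'_u$ and $\theta$.

Since $m_u>0$ and $\Ex m_u=1$, we can absorb $m_u$ into the law of $(x_u,x'_u)$. The triples $\xi_u=(x_u,x'_u,\Lambda_u)$ are then independent, and their common law is a \emph{probability} distribution that depends only on $\theta$. We obtain
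\begin{equation}\label{eq:mixture}
H_\tau=\Ex_\xi\int\chi_\tau(x,A)\,\chi_\tau(x',A)\;d\Big(\bigotimes_{i\notin S}\nu_i\Big)(A),
\end{equation}
where $\nu_i$ is the product of $\nu_{u,\Lambda_u}$ over the active rows of machine $i$.

\emph{Step 3: separating the other machines.} Fix $\xi$, and perform the run with $x$ followed by the run with $x'$. In both, the bits sent by $S$ are taken from $\tau$. Each machine $i\notin S$ takes part in a conversation $\pi_i$ of $2\ell$ bits with input $A_i$. Let $E_i(\pi_i)$ be its sets of consistent inputs, and let $V_i=V(\nu_i)$ be its value. By Claim~\ref{clm:views}, $V_i$ depends only on $\omega$ and $(\xi_u)_{u\in X_i}$. It does not depend on $\tau$.

Given $\tau$, each bit sent by the coordinator is a function of the earlier bits on the channels outside $S$. The integrand in~\eqref{eq:mixture} is the indicator of a disjoint union of product sets $\prod_iE_i(\pi_i)$, over some of the tuples $(\pi_i)$ consistent with this rule. We claim that
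\begin{equation}\label{eq:product}
\sum_{(\pi_i)\text{ consistent}}\ \prod_{i\notin S}|\nu_i(E_i(\pi_i))|\le\prod_{i\notin S}V_i.
\end{equation}

To see this, assign a number $\mathrm{val}_i(\pi)$ to each prefix $\pi$ of the conversation with machine $i$. For a complete conversation it is $|\nu_i(E_i(\pi))|$. Otherwise, it is the sum of the numbers of the two one-bit extensions if the machine sends the next bit, and their maximum if the coordinator does. The empty prefix gets $V_i$. By backward induction along the schedule, the sum in~\eqref{eq:product} over the consistent completions of given prefixes is at most the product of their numbers. This proves~\eqref{eq:product}.

Each $\xi_u$ is an argument of at most $D$ of the $V_i$. So~\eqref{eq:mixture},~\eqref{eq:product} and Proposition~\ref{prop:finner} give $H_\tau\le\prod_i(\Ex_\xi V_i^D)^{1/D}$. There are $2^{s\ell}$ transcripts $\tau$, and each $V_i$ is at least $1$. By~\eqref{eq:cs},
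\begin{equation}\label{eq:logf}
\ln^+|f_\omega(\theta)|\le s\ell+\frac1{2D}\sum_{i\notin S}\ln\Ex_\xi V_i^D.
\end{equation}

\emph{Step 4: averaging over the background.} We treat each term of~\eqref{eq:logf} separately. Fix the part of $\omega$ other than $Y_i$, and let $n_i$ be the number of active rows of machine $i$. For fixed $\xi$, Claim~\ref{clm:views} shows that the sets $E_i(\pi)$ do not depend on $Y_i$ and that $Y_i$ has independent $\Ber(\eps)$ bits. The parameters of $\nu_i$ are the numbers $\Lambda_u/|C_u|$. By (iii) and~\eqref{eq:mu}, each has modulus at most
\[ \frac{2R}{\mu}\le\frac{\eps\rho}{1250\,d^2}\le\frac{\eps\rho}{48D^2}. \]
Their moduli, taken over all entries of $A_i$, sum to $Rn_i$. Jensen's inequality and Lemma~\ref{lem:one} give
\[ \Ex_{Y_i}\ln\Ex_\xi V_i^D\le\ln\Ex_\xi\Ex_{Y_i}V_i^D\le2\ell+Rn_i. \]
Since $\sum_in_i\le n$ and $s\le\eta k/d$, the expectation of~\eqref{eq:logf} is at most $\eta k\ell/d+(2k\ell+Rn)/(8d)\le\Gamma$.
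\end{proof}

\subsection{The Value of a Single Machine}\label{sec:one}

We place $\nu_y$ in a one-parameter family that consists of probability measures on the real segment $[-1,1]$ and is controlled in $L^2$ on the unit circle. The measure $\nu_y$ itself sits at distance $1/(2D)$ from the segment.

\begin{proof}[Proof of Lemma~\ref{lem:one}]
Put $p=\eps\rho$, $\kappa=1/(2D)$ and $\zeta_0=i\kappa$. The hypothesis reads $|q_j|\le p\kappa^2/12$.

\emph{The family.} For a complex number $t$, let $\mathrm{lin}_t(\zeta)=\operatorname{Re}t+\zeta\cdot\operatorname{Im}t/\kappa$. This polynomial has real coefficients, equals $t$ at $\zeta_0$, and has modulus at most $2|t|/\kappa$ on the unit disc. With any choice of square root, define
\[ a_j(\zeta)=\big(\mathrm{lin}_{\sqrt{q_j}}(\zeta)\big)^2,\qquad e_j(\zeta)=\mathrm{lin}_{(1-p)q_j}(\zeta),\qquad b_j(\zeta)=\rho+\frac{e_j(\zeta)-(1-\eps)a_j(\zeta)}{\eps}. \]
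Let $\nu_{y,\zeta}$ be the product measure whose $j$-th factor is $\Ber(a_j(\zeta))$ if $y_j=0$ and $\Ber(b_j(\zeta))$ if $y_j=1$. We have $a_j(\zeta_0)=q_j$ and $b_j(\zeta_0)=\rho+(1-\rho)q_j$, so $\nu_{y,\zeta_0}=\nu_y$.

For $|\zeta|\le1$, the hypothesis gives
\[ |a_j|\le\frac p3,\qquad|e_j|\le\frac p6,\qquad|e_j|^2\le\frac{p\,|q_j|}{3},\qquad|b_j-\rho|\le\frac\rho2,\qquad|b_j-a_j|\le2\rho. \]
For $\zeta\in[-1,1]$, both $a_j$ and $b_j$ are real and $a_j\ge0$. So $\nu_{y,\zeta}$ is a probability measure there.

\emph{A bound on the unit circle.} Fix $\zeta$ with $|\zeta|=1$. Let $T_j:L^2(\Ber(p))\to L^2(\Ber(\eps))$ map a function $F$ on $\{0,1\}$ to the function of $y_j$ that integrates $F$ against the $j$-th factor of $\nu_{y,\zeta}$. Let $F_0$ be the mean of $F$ under $\Ber(p)$, and let $F_1=F(1)-F(0)$. Then $\|F\|^2=|F_0|^2+p(1-p)|F_1|^2$. Since $(1-\eps)a_j+\eps b_j=p+e_j$, we have
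\[ (T_jF)(y_j)=F_0+\big(e_j+(y_j-\eps)(b_j-a_j)\big)F_1. \]
Using $2|e_jF_0F_1|\le4|e_j|^2|F_0|^2/p+p|F_1|^2/4$, we get
\begin{align*}
\|T_jF\|^2&=|F_0+e_jF_1|^2+\eps(1-\eps)\,|b_j-a_j|^2\,|F_1|^2\\
&\le\Big(1+\frac{4|e_j|^2}{p}\Big)|F_0|^2+p\Big(\frac14+\frac p{36}+4\rho\Big)|F_1|^2\;\le\;(1+2|q_j|)\,\|F\|^2.
\end{align*}
For any $E\subseteq\{0,1\}^m$, the function $y\mapsto\nu_{y,\zeta}(E)$ is the image of the indicator of $E$ under $T_1\otimes\dots\otimes T_m$. Operator norms multiply under tensor products, so $\Ex_y|\nu_{y,\zeta}(E)|\le\exp(\sum_j|q_j|)$. Let $U_y(\zeta)=\sum_\pi|\nu_{y,\zeta}(E(\pi))|$, where the sum is over all $2^{2\ell}$ strings. Then $U_y(\zeta)\ge1$, and
\begin{equation}\label{eq:circle}
\Ex_yU_y(\zeta)\le\exp\Big(2\ell+\sum_j|q_j|\Big).
\end{equation}

\emph{Interpolation.} For each $y$, take a strategy $\phi$ that attains $V(\nu_y)$. Choose complex numbers $c_\pi$ of modulus one so that the polynomial
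\[ g_y(\zeta)=\sum_{\pi\in T(\phi)}c_\pi\,\nu_{y,\zeta}(E(\pi)) \]
equals $V(\nu_y)$ at $\zeta_0$. The sets in this sum form a partition, so $|g_y|\le1$ on $[-1,1]$. Also $|g_y|\le U_y$ on the unit circle. Since $2|\zeta_0|=1/D$, Proposition~\ref{prop:half} and Jensen's inequality give
\[ D\ln V(\nu_y)\le\int\ln U_y\,d\sigma\le\ln\int U_y\,d\sigma. \]
The measure $\sigma$ does not depend on $y$. Exponentiating, averaging over $y$ and applying~\eqref{eq:circle} proves the lemma.
\end{proof}

\begin{remark}
A non-hub column has expected degree $O(d)$, and can simply ask its neighbors whether they are hubs. This finds the hidden edges with load $\Ot(nd/k)$. A lower bound substantially above $n/k^{5/3}$ would therefore need a different distribution, or different parameters.
\end{remark}

\begin{thebibliography}{99}
\small
\bibitem{AGM12} K.~J. Ahn, S.~Guha, and A.~McGregor. Analyzing graph structure via linear measurements. In \emph{SODA}, 2012.
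\bibitem{ANRW15} N.~Alon, N.~Nisan, R.~Raz, and O.~Weinstein. Welfare maximization with limited interaction. In \emph{FOCS}, 2015.
\bibitem{AK17} S.~Assadi and S.~Khanna. Randomized composable coresets for matching and vertex cover. In \emph{SPAA}, 2017.
\bibitem{AGG19} J.~Augustine, M.~Ghaffari, R.~Gmyr, K.~Hinnenthal, F.~Kuhn, J.~Li, and C.~Scheideler. Distributed computation in node-capacitated networks. In \emph{SPAA}, 2019.
\bibitem{AKP21} J.~Augustine, K.~Kothapalli, and G.~Pandurangan. Efficient distributed algorithms in the $k$-machine model via PRAM simulations. In \emph{IPDPS}, 2021.
\bibitem{BNS92} L.~Babai, N.~Nisan, and M.~Szegedy. Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs. \emph{J. Comput. Syst. Sci.}, 45(2), 1992.
\bibitem{DNO14} S.~Dobzinski, N.~Nisan, and S.~Oren. Economic efficiency requires interaction. In \emph{STOC}, 2014.
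\bibitem{Fin92} H.~Finner. A generalization of H\"older's inequality and some probability inequalities. \emph{Ann. Probab.}, 20(4), 1992.
\bibitem{HRVZ15} Z.~Huang, B.~Radunovi\'c, M.~Vojnovi\'c, and Q.~Zhang. Communication complexity of approximate matching in distributed graphs. In \emph{STACS}, 2015.
\bibitem{KNPR15} H.~Klauck, D.~Nanongkai, G.~Pandurangan, and P.~Robinson. Distributed computation of large-scale graph problems. In \emph{SODA}, 2015.
\bibitem{KSW07} H.~Klauck, R.~\v{S}palek, and R.~de Wolf. Quantum and classical strong direct product theorems and optimal time-space tradeoffs. \emph{SIAM J. Comput.}, 36(5), 2007.
\bibitem{KW20} Y.~K. Ko and O.~Weinstein. An adaptive step toward the multiphase conjecture. In \emph{FOCS}, 2020.
\bibitem{KPRR19} C.~Konrad, S.~V. Pemmaraju, T.~Riaz, and P.~Robinson. The complexity of symmetry breaking in massive graphs. In \emph{DISC}, 2019.
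\bibitem{LLU26} R.~Latypov, C.~Lenzen, and J.~Uitto. Sublinear maximal matching under node-congestion. arXiv:2612.29706, 2026.
\bibitem{PRS16} G.~Pandurangan, P.~Robinson, and M.~Scquizzato. Fast distributed algorithms for connectivity and MST in large graphs. In \emph{SPAA}, 2016.
\bibitem{PRS18} G.~Pandurangan, P.~Robinson, and M.~Scquizzato. On the distributed complexity of large-scale graph computations. In \emph{SPAA}, 2018.
\bibitem{Pat10} M.~P\u{a}tra\c{s}cu. Towards polynomial lower bounds for dynamic problems. In \emph{STOC}, 2010.
\bibitem{PVZ12} J.~M. Phillips, E.~Verbin, and Q.~Zhang. Lower bounds for number-in-hand multiparty communication complexity, made easy. In \emph{SODA}, 2012.
\bibitem{Ran95} T.~Ransford. \emph{Potential Theory in the Complex Plane}. Cambridge University Press, 1995.
\bibitem{Raz03} A.~A. Razborov. Quantum communication complexity of symmetric predicates. \emph{Izv. Math.}, 67(1), 2003.
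\bibitem{She14} A.~A. Sherstov. Communication lower bounds using directional derivatives. \emph{J. ACM}, 61(6), 2014.
\bibitem{WZ13} D.~P. Woodruff and Q.~Zhang. When distributed computation is communication expensive. In \emph{DISC}, 2013.
\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:decode}}\label{app:decode}

Run the marking protocol $t=\lceil C\log K\rceil$ times, for a large constant $C$. Run $j$ uses fresh coins and a public set $U_j$ that contains each row and column independently with probability $1/8$.

For a row or column $u$, and a vertex $v'$ on the other side of its block, let $\mathrm{score}_u(v')$ be the number of runs in which $u$ is marked and $v'\in U_j$. The home of $u$ can compute these scores. In the reporting step it names a vertex of largest score, provided that this vertex is a neighbor of $u$. The load is $O((\ell+n/k)\log K)$.

\paragraph{Most hidden edges are well tested.} Call a hidden edge $uv$ \emph{well tested} if
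\begin{itemize}
\item at least $t/80$ of the sets $U_j$ contain both $u$ and $v$; and
\item for every other vertex $v'$ of its block, at most $t/400$ of the sets contain $u$, $v$ and $v'$.
\end{itemize}
The two counts have means $t/64$ and $t/512$. For large $C$, the Chernoff bound and a union bound over $v'$ show that an edge is well tested with probability at least $0.99$, independently of $G$.

\paragraph{Few runs are spoiled.} Say that run $j$ is \emph{spoiled} for a hidden edge if the run fails, or if exactly one endpoint of the edge is in $U_j$ and that endpoint is marked. By (a), a given run is spoiled by failure for at most $10^{-4}\lambda N$ hidden edges in expectation.

To count the other case, condition on the hub bits, $U_j$, $G[U_j\cup\{r\}]$, the homes and the coins. This determines success and the marks. Each pair of a non-hub row and a non-hub column of one block, with exactly one endpoint in $U_j$, is still a hidden edge with probability $\lambda/K$. So each marked non-hub accounts for at most $\lambda$ hidden edges in expectation. By (c), successful runs contribute at most another $10^{-4}\lambda N$ edges per run.

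By Markov's inequality, the expected number of hidden edges with more than $t/300$ spoiled runs is at most $300\cdot2\cdot10^{-4}\lambda N=0.06\lambda N$.

\paragraph{The remaining edges are reported.} Let $uv$ be a well-tested hidden edge with at most $t/300$ spoiled runs. Let $F_1$ count its spoiled runs that contain both endpoints, and let $F_2$ count its other spoiled runs.

By (b), every unspoiled run containing both endpoints marks one of them. So some endpoint, say $u$, has $\mathrm{score}_u(v)\ge t/160-F_1/2$. For $v'\ne v$, a run that contributes to $\mathrm{score}_u(v')$ either contains $u$, $v$ and $v'$, or is one of the $F_2$ spoiled runs. Hence
\[ \mathrm{score}_u(v)-\mathrm{score}_u(v')\ge\frac t{160}-\frac t{400}-\Big(\frac{F_1}2+F_2\Big)\ge\frac t{160}-\frac t{400}-\frac t{300}>0, \]
and the home of $u$ names $v$.

By~\eqref{eq:isolated}, the expected number of hidden edges in the output is at least $(0.99-0.01-0.06)\lambda N-o(1)\ge\lambda N/(2\alpha)$. \qed

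\end{document}
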